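\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Tight Maximin Support Guarantees for\\ Phragmms, Sequential Phragm\'en, and MMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the maximin support problem of S\'anchez-Fern\'andez et al.~[Math.\ Program.\ 2024] and Cevallos and Stewart~[AFT~2021].
Given weighted approval ballots, the task is to elect $k$ candidates and divide each voter's weight among her approved winners so that the least supported winner receives as much as possible.
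We determine the exact approximation ratios of the three standard sequential rules for this problem.
For Phragmms, the ratio is $(3+\sqrt5)/2\approx2.618$.
This improves the $3.15$ guarantee of Cevallos and Stewart, and their linear-time verification test certifies the better bound without modification.
For sequential Phragm\'en, the ratio is the harmonic number $H_k$ for every $k$, which matches their lower bound.
For the maximin support method (MMS), we show that their upper bound of $2$ cannot be improved.
The upper bounds hold for arbitrary weights, and the lower bounds hold for unweighted voters under every tie-breaking order.
\end{abstract}

\section{Introduction}

In an approval-based committee election, voters name the candidates they find acceptable and a fixed number of seats is filled~\cite{lackner}.
One way to evaluate a committee is to ask how much voter weight stands behind each seat.
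Every voter divides her weight among the winners she approves, and the support of the committee is the largest amount that all winners can receive at once.
Maximizing this quantity extends the D'Hondt method to approval ballots~\cite{mms} and is equivalent to Phragm\'en's objective of minimizing the largest voter load~\cite{brill,janson}.
It also limits overrepresentation: if a committee has support $s$, then a group needs weight at least $js$ to hold $j$ seats with candidates whom nobody else approves.
For this reason, maximin support serves as a security objective in validator elections for proof-of-stake blockchains such as Polkadot~\cite{cs,boehmer}.

Cevallos and Stewart~\cite{cs} proved that maximin support is NP-hard to approximate within any factor below $6/5$, and they analyzed three rules that fill one seat at a time.
They showed that the maximin support method (MMS) of S\'anchez-Fern\'andez et al.~\cite{mms} is a $2$-approximation.
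They showed that the ratio of sequential Phragm\'en, which is much faster and has been used in Polkadot, is at least $H_k=1+\frac12+\dots+\frac1k$.
They then introduced Phragmms, a rule of intermediate running time, and proved that it is a $3.15$-approximation whose guarantee can be verified in linear time.
These bounds are all one-sided, and to our knowledge the ratio of none of the three rules has been determined.

We determine all three ratios.
\begin{center}
\begin{tabular}{lll}
\hline
Rule & Bound in~\cite{cs} & Exact ratio \\
\hline
Phragmms & at most $3.15$ & $(3+\sqrt5)/2\approx2.618$ \\
Sequential Phragm\'en & at least $H_k$ & $H_k$ \\
MMS & at most $2$ & $2$ \\
\hline
\end{tabular}
\end{center}
The ratio of sequential Phragm\'en is exact for each $k$, while the other two are suprema over all $k$.
The improved bound for Phragmms also holds for every committee that passes the verification test of~\cite{cs}, however that committee was computed.

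\paragraph{Our Technique.}
Both upper bounds compare the voters' current loads with the payments for an optimal committee.
As in~\cite{cs}, we look among the unelected members of that committee for one that is cheap to add.
For Phragmms, Cevallos and Stewart bound the weight of heavily loaded voters separately at each threshold.
We instead bound their total load by a single inequality, in which the elected members of the optimal committee cancel.
For sequential Phragm\'en, we track the unspent money of the voters assigned to the unelected members.
It grows at a rate equal to the number of these members, and each selection removes at most one unit of it.
A telescoping sum then gives $H_k$.

The most involved lower bound is the one for MMS.
We pair all but one of the optimal candidates with a decoy that takes a large part of that candidate's voters.
Each decoy also takes a few voters from a second optimal candidate.
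Arranged in a tree, these small overlaps keep every optimal candidate just behind the next decoy, while the support of the decoys falls to about half the optimum.

\paragraph{Additional Related Work.}
All three rules satisfy proportional justified representation~\cite{brill,mms,cs}, which protects groups against underrepresentation.
For sequential Phragm\'en, Skowron~\cite{skowron} bounded the proportionality degree, and Lin and Wang~\cite{linwang} proved a tight factor-$2$ approximation to the core.
The latter proof also treats the elected and unelected members of a competing set separately.
Boehmer et al.~\cite{boehmer} compared committee rules empirically on Polkadot elections.
Harmonic ratios are familiar from the online assignment problem of Azar, Naor, and Rom~\cite{anr}.
There the algorithm and the optimum distribute the same jobs, whereas a voting rule also chooses which candidates to pay for.

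\section{Model}\label{sec:model}

An election has a finite set $C$ of candidates, a finite set $N$ of voters, and a committee size $k$ with $1\le k\le|C|$.
Voter $i$ has weight $w_i>0$, and we write $w(S)=\sum_{i\in S}w_i$.
The election is \emph{unweighted} if all weights equal one.
Each candidate $c$ has a nonempty set $N(c)$ of approvers, and $N(T)=\bigcup_{c\in T}N(c)$ for $T\subseteq C$.
We write $z_+=\max\{z,0\}$.

\begin{definition}[Maximin Support]
The \emph{support} of a nonempty set $W\subseteq C$ is
\[
  \supp(W)=\min_{\varnothing\ne T\subseteq W}\frac{w(N(T))}{|T|}.
\]
Let $\OPT$ be the largest support of a set of $k$ candidates.
The \emph{approximation ratio} of a rule is the supremum of $\OPT/\supp(W)$ over all elections and all committees $W$ that the rule can return.
\end{definition}

By the max-flow min-cut theorem, this definition of support agrees with the one in the introduction.

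A \emph{payment system} for $W$ consists of numbers $x_{ic}\ge0$, for $i\in N$ and $c\in W$, such that $x_{ic}=0$ whenever $i\notin N(c)$ and $\sum_i x_{ic}=1$ for every $c\in W$.
It determines the voter \emph{loads} $\ell_i$ and the least load $\lambda_c$ among the approvers of each winner:
\[
  \ell_i=\frac1{w_i}\sum_{c\in W}x_{ic},
  \qquad
  \lambda_c=\min_{i\in N(c)}\ell_i .
\]
The system is \emph{balanced} if $x_{ic}>0$ implies $\ell_i=\lambda_c$.
This is the optimality condition for minimizing $\sum_iw_i\ell_i^2$, which is strictly convex in $\ell$.
Hence balanced systems exist, and they all have the same load vector.

\section{Three sequential rules}\label{sec:rules}

Each rule starts with $W=\varnothing$ and adds one candidate at a time until $|W|=k$.
\emph{MMS} adds a candidate $c\notin W$ that maximizes $\supp(W\cup\{c\})$.
Cevallos and Stewart~\cite{cs} proved that its output has support at least $\OPT/2$.

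The other two rules maintain a payment system.
Given its load vector $\ell$, define
\[
  G_c(z)=\sum_{i\in N(c)}w_i(z-\ell_i)_+ .
\]
This is the amount that the approvers of $c$ can contribute without raising any load above $z$.
The function $G_c$ is continuous and unbounded, vanishes at zero, and is strictly increasing wherever it is positive.
The \emph{entry level} $\eta(c)$ of $c$ is the unique $z$ with $G_c(z)=1$.
Both rules choose a candidate of least entry level, and they differ only in line~\ref{line:balance} of Algorithm~\ref{alg:rules}.

\begin{algorithm}[H]
\caption{Sequential Phragm\'en and Phragmms}\label{alg:rules}
\begin{algorithmic}[1]
\STATE Start with $W=\varnothing$ and all loads equal to zero.
\FOR{$j=1,\ldots,k$}
  \STATE Add to $W$ a candidate $c\notin W$ with the least entry level $\eta(c)$.
  \STATE Set $x_{ic}=w_i(\eta(c)-\ell_i)_+$ for each $i\in N(c)$, and update the loads.
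  \STATE (Phragmms only.) Replace $x$ by a balanced payment system for $W$.\label{line:balance}
\ENDFOR
\STATE \textbf{return} $W$.
\end{algorithmic}
\end{algorithm}

Phragmms is defined in~\cite{cs} in terms of supports, and the two descriptions agree.
A balanced solution there corresponds to a balanced payment system in which each voter $i$ with $\ell_i>0$ gives weight $x_{ic}/\ell_i$ to the winner $c$, who thus has support $1/\lambda_c$.
The slack of voter $i$ at threshold $t$ is then $w_i(1-t\ell_i)_+$.
The rule maximizes the score of an unelected candidate $c$, which is the largest $t$ at which the approvers of $c$ have total slack at least $t$.
This condition reads $G_c(1/t)\ge1$, so the score equals $1/\eta(c)$.

The following facts connect loads with support.

\begin{lemma}\label{lem:basic}
Consider a payment system for a nonempty set $W$, and let $L=\max_i\ell_i$.
Then $\supp(W)\ge1/L$.
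If the system is balanced, then $\supp(W)=1/L$, and for every $z\ge0$,
\begin{equation}\label{eq:count}
  \sum_{i:\,\ell_i>z}w_i\ell_i=\bigl|\{c\in W:\lambda_c>z\}\bigr|.
\end{equation}
\end{lemma}

\begin{proof}
Every $T\subseteq W$ is paid for by $N(T)$, so $|T|\le L\,w(N(T))$.
This gives the first claim.
In a balanced system, all voters who pay for $c$ have load $\lambda_c$, which gives~\eqref{eq:count}.
The set $T=\{c\in W:\lambda_c=L\}$ is then nonempty.
Its approvers all have load $L$ and pay only for members of $T$, so $|T|=L\,w(N(T))$.
\end{proof}

Throughout, let $\beta=(3+\sqrt5)/2$, the larger root of $(\beta-1)^2=\beta$.
We can now state the upper bounds.

\begin{theorem}\label{thm:main}
In every weighted election and for every way of breaking ties,
\begin{enumerate}
\item[(i)] Phragmms returns a committee with support at least $\OPT/\beta$, and
\item[(ii)] sequential Phragm\'en returns a committee with support at least $\OPT/H_k$.
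\end{enumerate}
\end{theorem}

\section{The Approximation Guarantees}\label{sec:upper}

Scaling all weights by a common factor changes neither the outputs of the rules nor their ratios, so we assume that $\OPT=1$.
Fix an optimal committee $O$ and a balanced payment system $y$ for it.
By Lemma~\ref{lem:basic}, its largest load is one, and therefore
\begin{equation}\label{eq:optimal}
  \sum_{i\in N(o)}y_{io}=1\quad(o\in O),
  \qquad
  \sum_{o\in O}y_{io}\le w_i\quad(i\in N).
\end{equation}
It suffices to show that the loads stay at most $\beta$ under Phragmms and at most $H_k$ under sequential Phragm\'en.

For Phragmms, we first find an unelected member of $O$ whose assigned voters carry little load, counting only the voters whose load exceeds one.

\begin{lemma}\label{lem:heavy}
Let $W\ne O$ be a set of at most $k$ candidates, and let $\ell$ be its balanced load vector.
Then some $o\in O\setminus W$ satisfies
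\[
  \sum_{i:\,\ell_i>1}y_{io}\ell_i\le1 .
\]
\end{lemma}

\begin{proof}
Put $U=\{i:\ell_i>1\}$, $R=O\setminus W$, and $E=\{o\in O\cap W:\lambda_o>1\}$.
The assumptions give $R\ne\varnothing$ and $|W\setminus O|\le|R|$.
Every winner $c$ with $\lambda_c>1$ lies in $E$ or in $W\setminus O$, so~\eqref{eq:count} implies
\[
  \sum_{i\in U}w_i\ell_i\le|E|+|R|.
\]
For $o\in E$, all approvers of $o$ lie in $U$, and hence $\sum_{i\in U}y_{io}\ell_i\ge1$.
Using~\eqref{eq:optimal}, we obtain
\[
  \sum_{i\in U}w_i\ell_i
  \ge\sum_{o\in E\cup R}\sum_{i\in U}y_{io}\ell_i
  \ge|E|+\sum_{o\in R}\sum_{i\in U}y_{io}\ell_i .
\]
The term $|E|$ cancels between the two bounds, and averaging over $o\in R$ proves the lemma.
\end{proof}

A linear lower bound on $(\beta-\ell_i)_+$ turns this into a bound on the entry level.

\begin{lemma}\label{lem:entry}
Under the assumptions of Lemma~\ref{lem:heavy}, some $o\in O\setminus W$ has $\eta(o)\le\beta$.
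\end{lemma}

\begin{proof}
Let $v_i=\ell_i$ if $\ell_i>1$, and let $v_i=0$ otherwise.
Every voter satisfies
\[
  (\beta-\ell_i)_+\ge\frac{\beta-1}{\beta}\,(\beta-v_i).
\]
For $\ell_i\le1$, the right-hand side is $\beta-1\le\beta-\ell_i$.
For $\ell_i>1$, it is $\beta-\ell_i$ multiplied by a number between zero and one.
Taking $o$ from Lemma~\ref{lem:heavy} and using~\eqref{eq:optimal} gives
\[
  G_o(\beta)\ge\sum_iy_{io}(\beta-\ell_i)_+
  \ge\frac{\beta-1}{\beta}\Bigl(\beta-\sum_iy_{io}v_i\Bigr)
  \ge\frac{(\beta-1)^2}{\beta}=1. \qedhere
\]
\end{proof}

The loads of sequential Phragm\'en need not be balanced, so for this rule we follow the whole run.
Let $\eta_j$ be the entry level at which the $j$th winner is chosen, with $\eta_0=0$.
Let $\ell^j$ be the load vector after $j$ selections.
Loads never decrease, so entry levels never decrease either.
It follows that $\eta_0\le\eta_1\le\dots\le\eta_k$ and that $\ell_i^j\le\eta_j$ for all $i$ and $j$.

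For $0\le j\le k-1$, let $R_j$ be the set of members of $O$ that are unelected after $j$ selections, and define
\[
  r_j=|R_j|,
  \qquad
  a_j=\sum_{o\in R_j}\sum_iy_{io}\,(\eta_j-\ell_i^j).
\]
The numbers $r_j$ are nonincreasing and satisfy $r_j\ge k-j$.
Also $a_j\ge0$ and $a_0=0$.

\begin{lemma}\label{lem:increments}
For $0\le j\le k-2$,
\[
  \eta_{j+1}-\eta_j\le\frac{1+a_{j+1}-a_j}{r_j}.
\]
For the last selection, $\eta_k-\eta_{k-1}\le1-a_{k-1}/r_{k-1}$.
\end{lemma}

\begin{proof}
For $0\le j\le k-1$, the first part of~\eqref{eq:optimal} gives
\begin{equation}\label{eq:unspent}
  a_j+r_j(\eta_{j+1}-\eta_j)=\sum_{o\in R_j}\sum_iy_{io}\,(\eta_{j+1}-\ell_i^j).
\end{equation}
Suppose that $j\le k-2$, and let $c$ be the next winner.
The terms on the right with $i\in N(c)$ sum to at most $\sum_{i\in N(c)}w_i(\eta_{j+1}-\ell_i^j)=1$.
After the selection, these voters have load $\eta_{j+1}$ and contribute nothing to $a_{j+1}$.
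All other voters keep their loads, and they have $y_{ic}=0$ if $c\in O$.
Their terms therefore sum to exactly $a_{j+1}$, which proves the first inequality.

Now let $j=k-1$.
Before the last selection, every $o\in R_{k-1}$ has entry level at least $\eta_k$.
Its inner sum in~\eqref{eq:unspent} is thus at most $G_o(\eta_k)\le1$.
The right-hand side is at most $r_{k-1}$, which proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:entry}, every candidate chosen by Phragmms has entry level at most $\beta$, so paying for it raises no load above $\beta$.
By Lemma~\ref{lem:basic}, rebalancing does not increase the largest load.
The final loads are therefore at most $\beta$, which proves~(i).

For sequential Phragm\'en, adding the inequalities of Lemma~\ref{lem:increments} gives
\[
  \eta_k
  \le1+\sum_{j=0}^{k-2}\frac1{r_j}
     +\sum_{j=1}^{k-1}a_j\Bigl(\frac1{r_{j-1}}-\frac1{r_j}\Bigr)
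  \le1+\sum_{j=0}^{k-2}\frac1{k-j}
  =H_k .
\]
Here we used $a_j\ge0$ and $r_{j-1}\ge r_j\ge k-j$.
No final load exceeds $\eta_k$, so~(ii) follows from Lemma~\ref{lem:basic}.
\end{proof}

The verification test of Cevallos and Stewart checks that a submitted solution is balanced and that no unelected candidate has a score above the least support of a winner.
In our notation, it now gives the following guarantee.

\begin{corollary}\label{cor:test}
Let $W$ be a committee of size $k$ with a balanced payment system whose largest load is $L$.
If $G_c(L)\le1$ for every $c\notin W$, then $\supp(W)\ge\OPT/\beta$.
\end{corollary}

\begin{proof}
We may assume that $W\ne O$.
Every unelected candidate has entry level at least $L$, so Lemma~\ref{lem:entry} gives $L\le\beta$.
Now apply Lemma~\ref{lem:basic}.
\end{proof}

\section{Tightness}\label{sec:tightness}

For sequential Phragm\'en, the matching lower bound is due to Cevallos and Stewart~\cite{cs}, and we recall the argument.
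Take unit-weight voters $1,\ldots,k$, and let $c_j$ be approved by voters $j,\ldots,k$.
Then $\OPT\ge1$.
Add a candidate $c_0$ whose only approver is a new voter of weight $1/(H_k-\varepsilon)$, where $0<\varepsilon<1$.
The rule selects $c_1,\ldots,c_{k-1}$ at levels up to $H_k-1$, and it then prefers $c_0$ to $c_k$, whose entry level is $H_k$.
The resulting support is at most $1/(H_k-\varepsilon)$.
For rational $\varepsilon$, scaling the weights and replacing voters by copies makes the election unweighted.

For Phragmms, we make the voters of each unelected optimal candidate carry loads close to $1$ or $\beta$ times the optimal load.
These are the two cases of equality in the proof of Lemma~\ref{lem:entry}.

\begin{theorem}\label{thm:phragmms}
Let $1\le\rho<\beta$.
In some unweighted election, every committee $W$ that Phragmms can return has $\supp(W)<\OPT/\rho$.
\end{theorem}

\begin{proof}
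Choose positive integers $a,b$ with $\rho<b/a<\beta$, so that $(b-a)^2<ab$.
Let $r$ be a large integer and set $k=r^2+r$.
The voters form disjoint groups $X_1,\ldots,X_r$ of size $a$, groups $Y_1,\ldots,Y_r$ of size $b-a$, and a group $Z$ of size $r^2b$.
Write $X=\bigcup_jX_j$, $Y=\bigcup_jY_j$, and $M=|Y\cup Z|=r^2b+r(b-a)$.
There are three kinds of candidates.
\begin{center}
\begin{tabular}{ll}
\hline
Candidates & Approvers \\
\hline
$o_j$, for $1\le j\le r$ & $X_j\cup Y_j$ \\
$d_1,\ldots,d_r$ & $X$ \\
$h_1,\ldots,h_{r^2}$ & $Y\cup Z$ \\
\hline
\end{tabular}
\end{center}
Assigning $X_j\cup Y_j$ to $o_j$ and dividing $Z$ among the $h$ candidates shows that $\OPT\ge b$.

We show that Phragmms never selects an $o_j$.
Suppose that it has selected $s$ of the $d$ candidates, $t$ of the $h$ candidates, and nothing else, where $s+t<k$.
The balanced loads are $s/(ra)$ on $X$ and $t/M$ on $Y\cup Z$.
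If $t<r^2$, then another $h$ candidate has entry level $(t+1)/M<1/b$.
Each $o_j$ has only $b$ approvers and hence entry level at least $1/b$, so it is not selected.

If $t=r^2$, then $s<r$, and another $d$ candidate has entry level $z=(s+1)/(ra)\le1/a$.
At this level,
\[
  G_{o_j}(z)\le\frac1r+(b-a)\Bigl(\frac1a-\frac{r^2}{M}\Bigr).
\]
As $r$ grows, the right-hand side tends to $(b-a)^2/(ab)<1$.
For large $r$ we therefore have $\eta(o_j)>z$, and again $o_j$ is not selected.

The output thus consists of all $d$ and $h$ candidates.
The $r$ candidates $d_1,\ldots,d_r$ have $ra$ approvers, so $\supp(W)\le a<\OPT/\rho$.
\end{proof}

The output in this election also passes the test in Corollary~\ref{cor:test}, so the constant in that corollary is best possible as well.
It remains to treat MMS.

\begin{theorem}\label{thm:mms}
Let $1\le\rho<2$.
In some unweighted election, every committee $W$ that MMS can return has $\supp(W)<\OPT/\rho$.
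\end{theorem}

\begin{proof}
Fix an even integer $n\ge6$, and set
\[
  m=2n-1,\qquad
  \mu=nm=\frac{m(m+1)}2,\qquad
  B=n\mu,\qquad
  p_0=\frac B2+2\mu,\qquad
  P=B+\mu .
\]
We build a rooted tree whose nodes have integer \emph{ranks} between $p_0$ and $P$.
The root has rank $p_0$.
A node of rank $p$ owns $n$ new blocks of $\mu$ voters each.
We call $\lfloor p/\mu\rfloor-1$ of these blocks \emph{inner} and the rest \emph{outer}, so that the inner blocks contain at most $p-\mu$ voters.
To each outer block we attach one child of each rank $p+1,\ldots,P$.
Ranks increase away from the root, so the tree is finite.
Every node other than the root also owns enough extra voters to bring the total of its inner and extra voters to its rank.
Fewer than $2\mu$ extra voters are needed per node.

Each node $v$ has a candidate $o_v$, approved by the $n$ blocks of $v$.
Each node $v$ other than the root also has a \emph{decoy} $d_v$.
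The decoy is approved by the inner and extra voters of $v$ and by the block to which $v$ is attached, and its rank is the rank of $v$.
Let $k$ be the number of nodes, so that there are $k-1$ decoys.
The candidates $o_v$ have disjoint sets of $B$ approvers, and hence $\OPT\ge B$.

A decoy of rank $p$ has $p$ approvers who approve no other decoy.
Its remaining $\mu$ approvers are shared with exactly the decoys attached to the same block.
The decoys of ranks $p,\ldots,P$ at one block therefore have support
\begin{equation}\label{eq:decoys}
  \sigma(p)=\min_{1\le t\le P-p+1}\frac1t\Bigl(\mu+\sum_{u=0}^{t-1}(p+u)\Bigr)\ge p+m .
\end{equation}
The inequality holds because $\sum_{u=0}^{t-1}(m-u)\le\mu$ for every $t$.
Note that $\sigma$ is increasing in $p$.

We next claim that if $p_0\le p\le P$ and $W$ contains all decoys of rank greater than $p$, then
\begin{equation}\label{eq:blocked}
  \supp(W\cup\{o_v\})<p+m\qquad\text{for every node }v.
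\end{equation}
If $p\ge B$, this holds because $o_v$ has only $B$ approvers.
If $v$ has rank greater than $p$, then $d_v\in W$.
The pair $\{o_v,d_v\}$ has fewer than $B+3\mu<2p_0$ approvers, which again gives~\eqref{eq:blocked}.
In the remaining case, $v$ has rank at most $p<B$.
Let $a\le n$ be its number of outer blocks.
Let $T$ consist of $o_v$ and the decoys of ranks $p+1,\ldots,p+m-1$ at each of these blocks.
These decoys exist because $p+m-1\le P$, and they belong to $W$.
Since $|T|=1+a(m-1)$,
\begin{align*}
  |N(T)|-(p+m)|T|
  &=(n-a)\mu-(p+m)+a\Bigl(\mu-\sum_{u=1}^{m-1}(m-u)\Bigr)\\
  &=(n-a)\mu-(p+m)+am\\
  &\le(p-\mu)-(p+m)+nm=-m .
\end{align*}
This proves~\eqref{eq:blocked}.

We now show by induction that MMS first selects all the decoys, in nonincreasing order of rank.
Suppose that $W$ consists of all decoys of rank greater than $p$ and a proper subset of those of rank $p$.
Decoys at different blocks have disjoint sets of approvers.
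Adding a decoy of rank $p$ therefore gives support exactly $\sigma(p)$.
Adding a decoy of lower rank gives strictly less, since at its block it can take the place of the rank-$p$ decoy in a set attaining the minimum in~\eqref{eq:decoys}.
Adding any $o_v$ also gives strictly less, by~\eqref{eq:decoys} and~\eqref{eq:blocked}.
Thus the next winner is a decoy of rank $p$.

Once all $k-1$ decoys have been selected, the last seat must go to some $o_v$.
By~\eqref{eq:blocked} with $p=p_0$, the final committee $W$ has support below $p_0+m\le B/2+3\mu$.
Consequently,
\[
  \frac{\OPT}{\supp(W)}>\frac{B}{B/2+3\mu}=\frac{2n}{n+6},
\]
which exceeds $\rho$ when $n$ is large.
\end{proof}

\section{Discussion and open questions}\label{sec:discussion}

The approximation ratios of sequential Phragm\'en, Phragmms, and MMS for maximin support are exactly $H_k$, $(3+\sqrt5)/2$, and $2$.
These values measure what rebalancing achieves in the worst case.
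A rule that never revises its payments loses a logarithmic factor.
Rebalancing after each selection reduces the loss to about $2.618$, and rebalancing separately for every candidate under consideration reduces it to $2$.

Our results concern these three rules, and they do not determine the best ratio achievable in polynomial time.
By Theorem~\ref{thm:mms}, a constant below $2$ requires a rule other than MMS.
Another question concerns verification.
The test in Corollary~\ref{cor:test} certifies exactly the factor $(3+\sqrt5)/2$, and we do not know whether a comparably simple linear-time test can certify the factor $2$.

\begin{thebibliography}{9}

\bibitem{anr}
Y.~Azar, J.~Naor, and R.~Rom.
The competitiveness of on-line assignments.
\emph{Journal of Algorithms}, 18(2):221--237, 1995.

\bibitem{boehmer}
N.~Boehmer, M.~Brill, A.~Cevallos, J.~Gehrlein, L.~S\'anchez-Fern\'andez, and U.~Schmidt-Kraepelin.
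Approval-based committee voting in practice: A case study of (over-)representation in the Polkadot blockchain.
In \emph{AAAI}, 2024.

\bibitem{brill}
M.~Brill, R.~Freeman, S.~Janson, and M.~Lackner.
Phragm\'en's voting methods and justified representation.
\emph{Mathematical Programming}, 203:47--76, 2024.

\bibitem{cs}
A.~Cevallos and A.~Stewart.
A verifiably secure and proportional committee election rule.
In \emph{ACM Conference on Advances in Financial Technologies (AFT)}, 2021.
arXiv:2004.12990.

\bibitem{janson}
S.~Janson.
Phragm\'en's and Thiele's election methods.
arXiv:1611.08826, 2016.

\bibitem{lackner}
M.~Lackner and P.~Skowron.
\emph{Multi-Winner Voting with Approval Preferences}.
Springer, 2023.

\bibitem{linwang}
J.~Lin and C.~Wang.
Sequential Phragm\'en guarantees 2-approximate core stability.
arXiv preprint, 2026.

\bibitem{mms}
L.~S\'anchez-Fern\'andez, N.~Fern\'andez-Garc\'ia, J.~A.~Fisteus, and M.~Brill.
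The maximin support method: An extension of the D'Hondt method to approval-based multiwinner elections.
\emph{Mathematical Programming}, 203:107--134, 2024.

\bibitem{skowron}
P.~Skowron.
Proportionality degree of multiwinner rules.
In \emph{ACM Conference on Economics and Computation (EC)}, 2021.

\end{thebibliography}

\end{document}
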